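\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\I}{{\rm i}}

\begin{document}

\begin{center}
{\large\bf A short proof of the convergence of generalized power series solutions of an algebraic ODE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We give a short proof of the theorem of Gontsov and Goryuchkina on the convergence of a generalized power series that formally solves an algebraic ordinary differential equation. The partial sums are bounded by one induction, which needs neither the structure of the set of exponents nor an implicit function theorem.
\end{abstract}

\section{Introduction}

This note concerns formal solutions
\begin{equation}\label{series}
\varphi=\sum_{k=0}^{\infty}c_kx^{s_k},\qquad c_k,s_k\in{\mathbb C},\quad s_0\prec s_1\prec\ldots,\quad \re s_k\to+\infty,
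\end{equation}
of an ordinary differential equation
\begin{equation}\label{ADE}
F(x,y,\delta y,\ldots,\delta^ny)=0,\qquad \delta=x\frac{d}{dx},
\end{equation}
where $F(x,y_0,\ldots,y_n)$ is a polynomial. The relation $\prec$ compares complex numbers by their real parts and, when these agree, by their imaginary parts.

A series of this kind has only finitely many exponents in each half-plane $\re s\leqslant t$. Such series therefore form a ring $\cal G$ on which $\delta$ acts termwise, and (\ref{ADE}) is understood as an equality in $\cal G$. For a nonzero $f\in\cal G$, let ${\rm ord}\,f$ be the first exponent that has a nonzero coefficient. We put
$$
v(f)=\re{\rm ord}\,f,\qquad v(0)=+\infty,\qquad \Phi=(\varphi,\delta\varphi,\ldots,\delta^n\varphi).
$$
We prove the following statement.
\medskip

{\bf Theorem 1.} {\it Suppose that $(\ref{series})$ is a formal solution of $(\ref{ADE})$ and
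\begin{equation}\label{cond}
\frac{\partial F}{\partial y_n}(x,\Phi)\ne0,\qquad
v\Bigl(\frac{\partial F}{\partial y_j}(x,\Phi)\Bigr)\geqslant v\Bigl(\frac{\partial F}{\partial y_n}(x,\Phi)\Bigr),\quad j=0,\ldots,n.
\end{equation}
Then for every $T>0$ there is $r>0$ such that $\varphi$ converges absolutely and uniformly in the sector $\{0<|x|\leqslant r,\ |\arg x|\leqslant T\}$ of the Riemann surface of the logarithm.}
\medskip

This contains the theorem of Gontsov and Goryuchkina \cite[Th.~1]{GG1}. Their hypothesis ${\rm ord}\,\frac{\partial F}{\partial y_j}(x,\Phi)\succeq{\rm ord}\,\frac{\partial F}{\partial y_n}(x,\Phi)$ implies the inequality in (\ref{cond}), and their sectors have opening less than $2\pi$. The case of integer exponents is due to Malgrange \cite{Mal}, and a version for real exponents was stated by Bruno \cite[Th.~3.4]{Br}.

After a reduction of the equation, the proof in \cite{GG1} places the exponents in a finitely generated semi-group, enlarges it to one with independent generators, rewrites the solution as a Taylor series in several variables, and compares its coefficients with those of an implicit function. The passage to several variables is retained in \cite{GG2}, where the implicit mapping theorem for Banach spaces replaces majorants, and in the survey \cite{GG3}, which treats analytic equations. Of all these steps we keep only the initial reduction. The reduced equation bounds each partial sum of the solution in terms of the preceding one, and this is enough.

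The reduction (Lemma 1, proved in full below) goes back to \cite{Mal} and was adapted to complex exponents in \cite{GG1}. Our norm is the usual one of the calculus of majorants; for generalized power series see \cite{DS}. A direct estimate of weighted partial sums was used by Gl\"ockner, Lucht and Porubsk\'y \cite[\S3]{GLP} for general Dirichlet series satisfying a polynomial equation without derivatives. The choice of a ray in Lemma 2 is akin to the treatment of exotic series in \cite{GG4}, where one works in a domain in which an imaginary power of $x$ is small.

\section{Auxiliary lemmas}

For $f=\sum f_sx^s\in\cal G$ and $t\in\mathbb R$, denote by $[f]_t$ the finite sum of the terms of $f$ with $\re s\leqslant t$. We will use without comment the inequalities
$$
v(f+g)\geqslant\min\{v(f),v(g)\},\qquad v(fg)\geqslant v(f)+v(g),\qquad v(\delta f)\geqslant v(f).
$$

Divide $F$ by $x^{\lambda}$, where $\lambda=v\bigl(\frac{\partial F}{\partial y_n}(x,\Phi)\bigr)$, and keep the name $F$. It is now a polynomial in $y_0,\ldots,y_n$ whose coefficients are finite sums from $\cal G$. By (\ref{cond}), the series $a_j=\frac{\partial F}{\partial y_j}(x,\Phi)$ satisfy $v(a_j)\geqslant v(a_n)=0$. Define
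$$
A_j=[a_j]_0,\qquad L=\sum_{j=0}^nA_j\delta^j.
$$
Each $A_j$ is a finite linear combination of powers $x^{\I\omega}$, $\omega\in\mathbb R$, and $A_n\ne0$. The operator $L$ does not change the real parts of exponents, so
$$
v(Lf)\geqslant v(f),\qquad [Lf]_t=L[f]_t.
$$
For $q=(q_0,\ldots,q_n)\in{\mathbb Z}_+^{n+1}$ we write
$$
|q|=q_0+\ldots+q_n,\qquad M_q(u)=u^{q_0}(\delta u)^{q_1}\ldots(\delta^nu)^{q_n}.
$$

{\bf Lemma 1.} {\it For every sufficiently large real $m$, the tail $\psi=\varphi-[\varphi]_m$ satisfies an equation
$$
L\psi=N(\psi),\qquad N(u)=\sum_qg_qM_q(u),
$$
where $q$ runs over a finite set and the $g_q\in\cal G$ are finite sums with}
\begin{equation}\label{weight}
v(g_q)+m|q|>m.
\end{equation}

{\bf Proof.} Put $p=[\varphi]_m$ and expand
\begin{equation}\label{Taylor}
F(x,p+z_0,\delta p+z_1,\ldots,\delta^np+z_n)=\sum_qh_q\,z_0^{q_0}\ldots z_n^{q_n}.
\end{equation}
The finite sums $h_q$ are obtained by substituting $p,\delta p,\ldots,\delta^np$ into finitely many fixed polynomials, and $v(\delta^jp)\geqslant v(\varphi)$. Hence there is $K\geqslant0$, independent of $m$, such that all $v(h_q)\geqslant-K$. Let $m>K$.

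Let $e_j$ be the multi-index of the monomial $z_j$. Differentiate (\ref{Taylor}) with respect to $z_j$ and set $(z_0,\ldots,z_n)=(\psi,\ldots,\delta^n\psi)$. This expresses $a_j-h_{e_j}$ as a linear combination of products $h_qM_{q-e_j}(\psi)$ with $|q|\geqslant2$. Since $v(\psi)>m$, we get $v(a_j-h_{e_j})>m-K>0$, and so $v(A_j-h_{e_j})>0$.

The same substitution in (\ref{Taylor}) itself gives $\sum_qh_qM_q(\psi)=0$. Thus $L\psi=N(\psi)$ with
$$
g_{e_j}=A_j-h_{e_j},\qquad g_q=-h_q\quad\mbox{for }|q|\ne1.
$$
We have just proved (\ref{weight}) for $|q|=1$. For $|q|\geqslant2$ it follows from $2m-K>m$. For $q=0$ it follows from $g_0=L\psi-\sum_{q\ne0}g_qM_q(\psi)$, because every summand on the right has $v>m$. \hfill$\Box$
\medskip

Given $r>0$ and $\alpha\in\mathbb R$, let $\|f\|$ be the sum of the moduli of the terms of $f$ at the point with modulus $r$ and argument $\alpha$:
$$
\|f\|=\sum_s|f_s|\,r^{\re s}e^{-\alpha\,\im s}.
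$$
On finite sums this is a norm, and $\|[f]_t\|\leqslant\|f\|$. Moreover $\|fg\|\leqslant\|f\|\,\|g\|$, with equality if $f$ is a single term. Since $|s|\geqslant\re s$, we also have
\begin{equation}\label{deriv}
\|\delta^ju\|\leqslant m^{j-n}\|\delta^nu\|\qquad\mbox{if }\ v(u)\geqslant m>0,\quad 0\leqslant j\leqslant n.
\end{equation}

{\bf Lemma 2.} {\it For each $\alpha$ of sufficiently large absolute value there are $\sigma>0$ and $m_0\geqslant1$, independent of $r$, such that every finite sum $u$ with $v(u)\geqslant m_0$ satisfies}
$$
\|Lu\|\geqslant\sigma\|\delta^nu\|.
$$

{\bf Proof.} We have $\|bx^{\I\omega}\|=|b|e^{-\alpha\omega}$, so the numbers $\|A_j\|$ do not depend on $r$. As $\alpha\to+\infty$, the term of $A_n$ with the least $\omega$ outweighs all the others together. As $\alpha\to-\infty$, so does the term with the greatest $\omega$. Hence for large $|\alpha|$ we can write $A_n=bx^{\I\omega}+B$ with $2\sigma:=\|bx^{\I\omega}\|-\|B\|>0$. Choose $m_0\geqslant1$ with $\sum_{j<n}\|A_j\|\leqslant\sigma m_0$. The triangle inequality and (\ref{deriv}) give
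$$
\|Lu\|\geqslant\Bigl(\|bx^{\I\omega}\|-\|B\|-\frac1{m_0}\sum_{j<n}\|A_j\|\Bigr)\|\delta^nu\|\geqslant\sigma\|\delta^nu\|.\eqno\Box
$$

{\bf Remark 1.} If $A_n$ is a single term, any $\alpha$ will do. The reduction in \cite[Lemma 1]{GG1} yields an operator with constant coefficients, which corresponds to all the $A_j$ being constant multiples of one power of $x$. In \cite{GG2,GG3} this is an explicit assumption. It does not follow from the hypothesis of \cite[Th.~1]{GG1}. For instance, the equation $y(\delta^2y-\I\delta y-xy)=0$ has a solution $\varphi=1+x^{\I}+\ldots$ that satisfies this hypothesis, with $A_2=1+x^{\I}$. Lemma 2 covers such cases as well.

\section{Proof of Theorem 1}

We may assume that $\varphi$ has infinitely many nonzero terms. Fix $\alpha$, $\sigma$, $m_0$ as in Lemma 2, and then $m\geqslant m_0$ as in Lemma 1. By (\ref{weight}), the sum $\sum_q\|g_q\|\,r^{m|q|-m}$ is a finite linear combination of positive powers of $r$. So for all sufficiently small $r$,
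\begin{equation}\label{radius}
\sum_q\|g_q\|\,r^{m|q|}\leqslant\sigma r^m.
\end{equation}

Let $t_1<t_2<\ldots$ be the distinct real parts of the exponents occurring in $\psi$; they exceed $m$ and tend to $+\infty$. Put $u_0=0$ and $u_l=[\psi]_{t_l}$ for $l\geqslant1$, so that $v(\psi-u_l)=t_{l+1}$.

For $q\ne0$, replace the factors of $M_q(\psi)$ by those of $M_q(u_l)$ one at a time. This writes $M_q(\psi)-M_q(u_l)$ as a sum of products, each having one factor $\delta^j(\psi-u_l)$ and $|q|-1$ factors with $v>m$. By (\ref{weight}),
$$
v\bigl(N(\psi)-N(u_l)\bigr)\geqslant\min_{q\ne0}\bigl(v(g_q)+m(|q|-1)\bigr)+t_{l+1}>t_{l+1}.
$$
Truncating the equation $L\psi=N(\psi)$ at $t_{l+1}$, we therefore obtain
\begin{equation}\label{rec}
Lu_{l+1}=[N(u_l)]_{t_{l+1}}.
\end{equation}

We claim that $\|\delta^nu_l\|\leqslant r^m$ for all $l$. This is clear for $l=0$. If it holds for some $l$, then $\|\delta^ju_l\|\leqslant r^m$ for $j=0,\ldots,n$ by (\ref{deriv}). Lemma 2, (\ref{rec}) and (\ref{radius}) now give
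$$
\sigma\|\delta^nu_{l+1}\|\leqslant\|Lu_{l+1}\|\leqslant\|N(u_l)\|\leqslant\sum_q\|g_q\|\,r^{m|q|}\leqslant\sigma r^m,
$$
which proves the claim. In particular $\|u_l\|\leqslant r^m$ for all $l$. Letting $l\to\infty$, we conclude that
\begin{equation}\label{ray}
\sum_{k=0}^{\infty}|c_k|\,r^{\re s_k}e^{-\alpha\,\im s_k}<\infty
\end{equation}
for each $\alpha$ of large absolute value and all sufficiently small $r$ (depending on $\alpha$).

Finally, enlarge $T$ if necessary and take $r$ such that (\ref{ray}) holds for both $\alpha=T$ and $\alpha=-T$. If $0<|x|\leqslant r$, $|\arg x|\leqslant T$ and $\re s_k\geqslant0$, then
$$
|c_kx^{s_k}|\leqslant|c_k|\,r^{\re s_k}\bigl(e^{T\,\im s_k}+e^{-T\,\im s_k}\bigr).
$$
Only finitely many $s_k$ have negative real part, so the Weierstrass test completes the proof. \hfill$\Box$
\medskip

{\bf Remark 2.} The argument also applies when $F$ is holomorphic near $0\in{\mathbb C}^{n+2}$ and $v(\varphi)>0$, which is the setting of \cite[Th.~5]{GG3}. In Lemma 1 one takes $K=\lambda$. The $g_q$ are then infinitely many elements of $\cal G$, and the sums over $q$ make formal sense because $v(g_q)+m|q|\to+\infty$. Only (\ref{radius}) needs a further check. Let $F^+$ be the Taylor series of the original $F$ with its coefficients replaced by their moduli. Since $v(p)>0$, for small $r$ we have
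$$
\sum_q\|h_q\|\,r^{m|q|}\leqslant r^{-\lambda}F^+\bigl(r,\|p\|+r^m,\ldots,\|\delta^np\|+r^m\bigr)<\infty.
$$
Thus $\sum_q\|g_q\|\,r^{m|q|-m}$ is a convergent series in positive powers of $r$ with nonnegative coefficients. It tends to $0$ with $r$ by dominated convergence, which gives (\ref{radius}).

\end{document}
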